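\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Mod}[1]{\,(\mathrm{mod}\ #1)}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Divisor sums beyond the large sieve]{The variance of divisor sums beyond the large sieve, and the tenth moment of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variance of sums of $d_k(n)$ over $n\asymp X$ in progressions to moduli $q\asymp Q$, when $Q^2\le X\le Q^{k-2}$. In this range both the sums and their duals are too long for the large sieve. On the generalized Lindel\"of hypothesis, we show that the variance of $d_5$ is at least $99.8\%$ of its conjectured value throughout the range. We also show that the tenth moment of Dirichlet $L$-functions, averaged over moduli and over the critical line, is at least $99.99\%$ of the Keating--Snaith prediction. Both bounds come from an asymptotic formula for products of $2k$ character sums which contains the higher swap terms of the moment conjectures.
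\end{abstract}

\maketitle

\section{Introduction}

Let $d_k(n)$ be the number of ways to write $n$ as an ordered product of $k$ positive integers. We ask how evenly $d_k$ is spread among the reduced residue classes to a large modulus. Fix non-zero, non-negative $\Phi,\Psi\in C_c^\infty(0,\infty)$ with $\int\Psi^2=1$, and set
$$
\Delta_k(Q;X):=\sum_q\Phi\Big(\frac qQ\Big)\sum_{\substack{a\Mod q\\(a,q)=1}}\bigg|\sum_{n\equiv a\Mod q}d_k(n)\Psi\Big(\frac nX\Big)-\frac1{\phi(q)}\sum_{(n,q)=1}d_k(n)\Psi\Big(\frac nX\Big)\bigg|^2 .
$$
Work of Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR} over function fields predicts the size of this variance. We state the prediction in the averaged form studied by Rodgers and Soundararajan \cite{RS}. For a vector $w$ write $\Sigma w:=w_1+\dots+w_k$ and $\Delta(w):=\prod_{i<j}(w_j-w_i)$. Put
$$
a_k(q):=\lim_{s\to1^+}(s-1)^{k^2}\sum_{(n,q)=1}\frac{d_k(n)^2}{n^s}
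$$
and
\begin{equation}\label{gamma}
\gamma_k(c):=\frac1{k!\,G(k+1)^2}\int_{[0,1]^k}\delta(\Sigma w-c)\,\Delta(w)^2\,dw,
\end{equation}
where $G(k+1)=1!\,2!\cdots(k-1)!$.

\begin{conjecture}\label{conj}
If $X,Q\to\infty$ with $\frac{\log X}{\log Q}\to c\in(0,k)$, then
$$
\Delta_k(Q;X)\sim\gamma_k(c)\,X(\log Q)^{k^2-1}\sum_q a_k(q)\Phi\Big(\frac qQ\Big).
$$
\end{conjecture}

The function $\gamma_k$ is a piecewise polynomial, with a change of formula at each integer. Its integral is $g_k/(k^2)!$, where
$$
g_3=42,\qquad g_4=24024,\qquad g_5=701149020,\quad\dots
$$
are the constants of Keating and Snaith \cite{KS}. Thus Conjecture \ref{conj} refines the conjecture for the $2k$-th moment of Dirichlet $L$-functions, by giving the contribution of the sums of each length $Q^c$.

Rodgers and Soundararajan proved Conjecture \ref{conj} for $c<1+2/k$, and for $c<2$ on the generalized Lindel\"of hypothesis (GLH). They used the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. The restriction $c<2$ is also present in the versions with shifts by Baluyot and Turnage-Butterbaugh \cite{BT} and with automorphic coefficients by Sun and Zhang \cite{SZ}. The functional equation exchanges $c$ and $k-c$, and so gives access to $c>k-2$; for $c>k-1$ see Nguyen \cite{Ng}. When $k\le4$ these two ranges leave no interval uncovered. This is why the sixth and eighth moments are known on average \cite{CIS,CL,CLMR}.

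For $k\ge5$ the interval $2\le c\le k-2$ remains, and it carries most of the mass of $\gamma_k$. For $k=5$ the two outer ranges account for only $4.7\%$ of $g_5$. The middle interval is also where the terms with two or more swaps in the recipe of \cite{CFKRS} enter, for which Conrey and Keating \cite{CK} have given an arithmetic heuristic. This interval is the subject of the present paper.

Define the open set
$$
\WW:=\Big\{w\in\mathbb R^k:\ \sum_{i=1}^k\Big|w_i-1+\frac{\Sigma w}{k}\Big|>k-4\Big\},
$$
and let $\gamma_k^*(c)$ be given by \eqref{gamma} with the integral restricted to $[0,1]^k\cap\WW$.

\begin{theorem}\label{thm_var}
Assume GLH and fix $k\ge5$. If $X,Q\to\infty$ with $\frac{\log X}{\log Q}\to c\in[2,k-2]$, then
\begin{equation}\label{var_bound}
\Delta_k(Q;X)\ge\big(\gamma_k^*(c)+o(1)\big)\,X(\log Q)^{k^2-1}\sum_q a_k(q)\Phi\Big(\frac qQ\Big).
\end{equation}
For $k=5$ we have
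$$
\gamma_5^*(c)\ge0.998\,\gamma_5(c)\qquad\text{for all }2\le c\le3 .
$$
Moreover $\gamma_6^*(c)>0$ for all $c\in[2,4]$, and $\gamma_7^*(c)>0$ for all $c\in[2,5]$ other than $7/2$.
\end{theorem}

A star on a sum restricts it to primitive characters or to reduced residues, and $\phi^*(q)$ is the number of primitive characters modulo $q$.

\begin{theorem}\label{thm_mom}
Assume GLH and fix $k\ge5$. Let $H$ be continuous, with $\int H=1$ and $H(t)\gg(1+|t|)^{-A}$ for some $A$. Then
\begin{multline}\label{mom_bound}
\sum_q\Phi\Big(\frac qQ\Big)\sums_{\chi\Mod q}\int_{-\infty}^\infty|L(\tfrac12+it,\chi)|^{2k}H(t)\,dt\\
\ge\big(g_k^*+o(1)\big)\frac{(\log Q)^{k^2}}{(k^2)!}\sum_q\Phi\Big(\frac qQ\Big)\phi^*(q)a_k(q),
\end{multline}
where $g_k^*:=(k^2)!\int_0^k\gamma_k^*(c)\,dc$. For the tenth moment we have
$$
g_5^*\ge701091804>0.9999\,g_5 .
$$
\end{theorem}

The conjecture is that \eqref{mom_bound} is an equality once $g_k^*$ is replaced by $g_k$. We do not prove this, nor Conjecture \ref{conj} for $k=5$. Theorems \ref{thm_var} and \ref{thm_mom} are lower bounds, and our method gives no upper bound.

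By GLH we mean the bound $L(\frac12+it,\chi)\ll_\epsilon(q(1+|t|))^\epsilon$ for all $\chi\Mod q$. It is used only in \eqref{lindelof} below. It follows from the Riemann hypothesis for Dirichlet $L$-functions, a formally verified proof of which has recently been announced by Alp\"oge \cite{Al}. We have not examined that work, and so we keep the hypothesis in our statements.

Both theorems rest on an asymptotic formula. Throughout we write $\LL:=\log Q$. For $U\in C_c^\infty(\mathbb R^k\times\mathbb R^k)$ let
$$
D_U(\chi;t,t'):=\sum_{\substack{m_1,\dots,m_k\\ n_1,\dots,n_k}}\frac{\chi(m)\overline{\chi(n)}}{m^{1/2+it}\,n^{1/2-it'}}\,U\Big(\frac{\log m_1}{\LL},\dots,\frac{\log m_k}{\LL};\frac{\log n_1}{\LL},\dots,\frac{\log n_k}{\LL}\Big),
$$
where $m=m_1\cdots m_k$ and $n=n_1\cdots n_k$. For $I,J\subseteq\{1,\dots,k\}$ with $|I|=|J|$, let $\Omega_{I,J}$ be the set of $(x,x')\in\mathbb R^k\times\mathbb R^k$ such that
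\begin{equation}\label{Omega}
\sum_{i\notin I}x_i+\sum_{j\in J}(1-x_j')<2\qquad\text{and}\qquad\sum_{j\notin J}x_j'+\sum_{i\in I}(1-x_i)<2,
\end{equation}
and let $\Omega$ be the union of these sets. Let $\nu_w$ be the law of the diagonal of $g\,\mathrm{diag}(w)\,g^{-1}$, for $g$ Haar distributed in the $k\times k$ unitary group, and put
$$
\GG(U):=\frac1{k!\,G(k+1)^2}\int_{[0,1]^k}\Big(\iint U(x,x')\,d\nu_w(x)\,d\nu_w(x')\Big)\Delta(w)^2\,dw .
$$

\begin{theorem}\label{thm_asy}
Assume GLH. Fix $k\ge2$, $t\in\mathbb R$, and $U\in C_c^\infty(\Omega)$. Then
$$
\sum_q\Phi\Big(\frac qQ\Big)\sums_{\chi\Mod q}D_U(\chi;t,t)=\big(\GG(U)+o(1)\big)(\log Q)^{k^2}\sum_q\Phi\Big(\frac qQ\Big)\phi^*(q)a_k(q).
$$
\end{theorem}

The functional $\GG$ is the one predicted by random matrix theory. If the conditions $w_i\le1$ are expanded by inclusion--exclusion, the terms in which $\ell$ coordinates exceed $1$ are the $\ell$-swap terms. For $U$ supported in $\Omega_{\emptyset,\emptyset}$, which is the range of the large sieve, only $\ell=0,1$ occur. Elsewhere in $\Omega$ the higher terms are present.

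Let us sketch the argument. The functional equation turns a smooth character sum of length $q^x$ into the conjugate of one of length $q^{1-x}$, times a root number. We apply it to the variables $m_i$ with $i\in I$ and $n_j$ with $j\in J$. The root numbers cancel, and \eqref{Omega} says that the two resulting Dirichlet polynomials are shorter than $Q^2$. This gives Theorem \ref{thm_asy}.

The exchange fails when all $2k$ variables are near $Q^{1/2}$, and such factorizations make up a large part of $d_k$. We therefore do not try to discard them. Instead we pair the divisor sum with a test polynomial whose variables have unequal sizes, with exponents in $\WW$. Then an exchange exists however the divisor sum factorizes. The test polynomial is modelled on a combination of Schur functions, so its coefficients are derivatives of order $\binom k2$ and oscillate in sign. In the Schur basis the divisor sum has coefficients proportional to $\Delta(w)$, which is tiny when the $w_i$ are close together. This is why so little is lost.

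Several of these ingredients are due to others. Bounding a moment from below by a test polynomial goes back to Conrey and Ghosh \cite{CG} and Soundararajan \cite{So}. Dualizing individual factors is familiar from the treatment of unbalanced sums, as in Young's work \cite{Yo}. The Schur function description of unitary moments is that of Bump and Gamburd \cite{BG}, and it underlies \eqref{gamma}. Proposition \ref{gram} below is a variant of results in \cite{RS,BT}. We prove it in the form that we need, using a major arc approximation in the manner of Vaughan and of de la Bret\`eche and Fiorilli \cite{BF}.

Section \ref{sec:schur} collects the random matrix identities that we use. Section \ref{sec:short} treats polynomials shorter than $Q^2$, and section \ref{sec:exchange} proves Theorem \ref{thm_asy}. In section \ref{sec:lower} we deduce \eqref{var_bound} and \eqref{mom_bound}, and in section \ref{sec:compare} we compare $\gamma_k^*$ with $\gamma_k$.

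\section{Schur functions and their transforms}\label{sec:schur}

For $z,z'\in(i\mathbb R)^k$ and $w\in\mathbb R^k$ define
$$
\Sc_z(w):=\frac{\det(e^{z_iw_j})}{\Delta(z)},\qquad\GG(z,z'):=\frac1{k!}\int_{[0,1]^k}\Sc_z(w)\overline{\Sc_{z'}(w)}\,dw,
$$
extended by continuity when some of the $z_i$ coincide. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} states that
\begin{equation}\label{HCIZ}
\Sc_z(w)=\Sc_0(w)\int e^{z\cdot x}\,d\nu_w(x),\qquad\Sc_0(w)=\frac{\Delta(w)}{G(k+1)} .
\end{equation}
On the support of $\nu_w$ we have $\Sigma x=\Sigma w$ and $\min w_j\le x_i\le\max w_j$. If we write
\begin{equation}\label{fourier}
U(x,x')=\iint\widehat U(\xi,\xi')\,e^{i\xi\cdot x-i\xi'\cdot x'}\,d\xi\,d\xi',
\end{equation}
then \eqref{HCIZ} gives $\GG(U)=\iint\widehat U(\xi,\xi')\,\GG(i\xi,i\xi')\,d\xi\,d\xi'$.

\begin{lemma}\label{symmetry}
Let $|I|=|J|$, and let $(\tilde z,\tilde z')$ be obtained from $(z,z')$ by exchanging $(z_i)_{i\in I}$ with $(z_j')_{j\in J}$. Then
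$$
\GG(z,z')=\exp\Big(\sum_{i\in I}z_i-\sum_{j\in J}z_j'\Big)\,\GG(\tilde z,\tilde z').
$$
\end{lemma}

\begin{proof}
For an $N\times N$ unitary matrix $g$ put $\Lambda_g(\zeta)=\det(1+e^{\zeta/N}g)$. The dual Cauchy identity and the orthonormality of the Schur polynomials $s_\lambda$ give
$$
\int\prod_i\Lambda_g(z_i)\prod_j\overline{\Lambda_g(z_j')}\,dg=\sum_{N\ge\lambda_1\ge\dots\ge\lambda_k\ge0}s_\lambda(e^{z/N})\overline{s_\lambda(e^{z'/N})}.
$$
By Weyl's formula for $s_\lambda$, the right side divided by $N^{k^2}$ is a Riemann sum tending to $\GG(z,z')$. Now apply $\Lambda_g(\zeta)=e^\zeta\det(g)\overline{\Lambda_g(\zeta)}$, valid for imaginary $\zeta$, to the factors indexed by $I$ and $J$.
\end{proof}

The next lemma is a continuous form of the Jacobi--Trudi identity. What matters for us is that $u$ is supported inside the support of $\psi$.

\begin{lemma}\label{JT}
Let $\psi\in C_c^\infty(\mathbb R^k)$ be antisymmetric, and put $u=\frac1{k!}\prod_{i<j}(\partial_j-\partial_i)\psi$. Then $\Sc_0(w)\int u\,d\nu_w=\psi(w)$.
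\end{lemma}

\begin{proof}
Write $\psi(x)=\int\widehat\psi(\xi)e^{i\xi\cdot x}d\xi$. By \eqref{HCIZ} the left side equals
$$
\frac1{k!}\int\widehat\psi(\xi)\Delta(i\xi)\Sc_{i\xi}(w)\,d\xi=\frac1{k!}\int\widehat\psi(\xi)\det(e^{i\xi_aw_b})\,d\xi,
$$
and this is $\psi(w)$ by antisymmetry.
\end{proof}

Finally define
$$
B_0(c):=\frac1{k!}\int_{[0,\infty)^k}\delta(\Sigma w-c)\,\Sc_z(w)\overline{\Sc_{z'}(w)}\,dw,
$$
and let $B_1(c)$ be the same integral with the extra weight $\#\{i:w_i>1\}$. For $c\le2$ at most one coordinate can exceed $1$, so $B_0(c)-B_1(c)$ is the corresponding integral over $[0,1]^k$.

\begin{lemma}\label{laplace}
Put $v_{ij}=v-z_i-\overline{z_j'}$. For large $v$ we have $\int_0^\infty e^{-vc}B_0(c)\,dc=\prod_{i,j}v_{ij}^{-1}$ and
$$
\int_0^\infty e^{-vc}B_1(c)\,dc=\frac{\prod_{i,j}v_{ij}^{-1}}{(2\pi i)^2}\oint\!\!\oint\frac{e^{s+s'-v}}{(v-s-s')^2}\prod_i\frac{v-s'-z_i}{s-z_i}\prod_j\frac{v-s-\overline{z_j'}}{s'-\overline{z_j'}}\,ds\,ds',
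$$
where the contours are fixed circles enclosing the $z_i$ and the $\overline{z_j'}$.
\end{lemma}

\begin{proof}
We may assume that the $z_i$ are distinct, and likewise the $z_j'$. By Andr\'eief's identity, the two transforms are the coefficients of $1$ and of $y$ in
$$
\det\Big(\frac{1+ye^{-v_{ij}}}{v_{ij}}\Big)\Big/\Delta(z)\Delta(\overline{z'}).
$$
Cauchy's determinant gives the first claim. Applied to the minors, it shows that the second transform is
$$
\sum_{i,j}\frac{e^{-v_{ij}}}{v_{ij}}\prod_{a\ne i,\,b\ne j}v_{ab}^{-1}\prod_{a\ne i}(z_i-z_a)^{-1}\prod_{b\ne j}(\overline{z_j'}-\overline{z_b'})^{-1}.
$$
This is the sum of the residues at $s=z_i$, $s'=\overline{z_j'}$.
\end{proof}

\section{Polynomials of length less than $Q^2$}\label{sec:short}

\subsection{A statement of the mean value}
The variance involves imprimitive characters, so we need a slightly more general average. Fix $q_0\ge1$ and a periodic function $\theta\ge0$. With $\chi_0$ the principal character modulo $q_0$, put
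$$
\Av[F]:=\sum_q\theta(q)\Phi\Big(\frac qQ\Big)\sums_{\chi\Mod q}F(\chi\chi_0),\qquad\NN:=\sum_q\theta(q)\Phi\Big(\frac qQ\Big)\phi^*(q)a_k(q_0q).
$$
Fix also $t\in\mathbb R$, $z,z'\in(i\mathbb R)^k$, $\delta>0$, and a smooth real function $\omega$ vanishing on $[2-\delta,\infty)$. Define
$$
\tau_z(n):=\sum_{n_1\cdots n_k=n}\prod_in_i^{z_i/\LL},\qquad W(y):=y^{-1/2-it}\omega\Big(\frac{\log y}{\LL}\Big),
$$
$$
P_z(\chi):=\sum_n\tau_z(n)\chi(n)W(n),\qquad\mathcal I:=\frac1{k!}\int_{[0,1]^k}\omega(\Sigma w)^2\,\Sc_z(w)\overline{\Sc_{z'}(w)}\,dw .
$$

\begin{proposition}\label{gram}
On GLH, $\Av[P_z\overline{P_{z'}}]=\mathcal I\,\NN\LL^{k^2}+o(Q^2\LL^{k^2})$.
\end{proposition}

We first prove a version for additive characters. Write $\widehat a(\alpha)=\sum_na_ne(n\alpha)$ and $(a,a')=\sum_na_n\overline{a_n'}$. Let $c_r(n)$ be Ramanujan's sum, and let
$$
\fa(h):=\lim_{s\to1^+}(s-1)^{k^2}\sum_nd_k(n)^2h(n)n^{-s}.
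$$

\begin{lemma}\label{additive}
Assume GLH. Fix a real function $\kappa=\prod_p\kappa_p$, where $\kappa_p(n)$ depends only on whether $p\mid n$, and $\kappa_p\equiv1$ for all but finitely many $p$. Put $a_n=\kappa(n)\tau_z(n)W(n)$, and define $a_n'$ likewise using $z'$. For any fixed periodic function $\theta$,
$$
\sum_l\theta(l)\Phi\Big(\frac lQ\Big)\sums_{b\Mod l}\widehat a\Big(\frac bl\Big)\overline{\widehat{a'}\Big(\frac bl\Big)}=\fa(\kappa^2)\,\mathcal I\,\LL^{k^2}\sum_l\theta(l)\Phi\Big(\frac lQ\Big)\phi(l)+o(Q^2\LL^{k^2}).
$$
\end{lemma}

\subsection{Proof of Lemma \ref{additive}}
There are four steps. We write $f=\kappa\tau_z$ and $\fa=\fa(\kappa^2)$. A prime marks the objects attached to $z'$, and negligible means $O_A(Q^{-A})$ for every $A$.

\medskip
\textbf{Step 1: Local densities.}
For $(b,r)=1$ let $E(s,b/r)=\sum_nf(n)e(nb/r)n^{-s}$. Sorting the terms by $h=(n,r)$ gives
$$
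E(s,b/r)=\sum_{h\mid r}\frac{h^{-s}}{\phi(r/h)}\sum_{\chi\Mod{r/h}}\mathfrak g(\overline\chi)\chi(b)\sum_m\frac{f(hm)\chi(m)}{m^s},
$$
where $\mathfrak g$ is the Gauss sum. The innermost series is $\prod_iL(s-z_i/\LL,\chi)$ times a finite Euler product, which is holomorphic and $O(r^\epsilon)$ for $\Re s\ge\frac12$. By orthogonality in $b$ and GLH,
\begin{equation}\label{lindelof}
\sums_{b\Mod r}|E(\tfrac12+i\tau,b/r)|^2\ll r^{1+\epsilon}(1+|\tau|)^\epsilon .
\end{equation}
Only the principal characters give poles. They contribute
$$
\frac1{\phi(r)}\sum_n\frac{f(n)c_r(n)}{n^s}=g_r(s)\prod_i\zeta(s-z_i/\LL).
$$
Here $g_r=\prod_pg_{p,j}$, with $j\ge0$ the exponent of $p$ in $r$, and
$$
g_{p,j}(s)=\prod_i(1-p^{z_i/\LL-s})\sum_{\nu\ge0}\frac{\kappa_p(p^\nu)\tau_z(p^\nu)c_{p^j}(p^\nu)}{\phi(p^j)\,p^{\nu s}} .
$$
So the sum of the residues of $y^{s-1}E(s,b/r)$ in $\Re s\ge\frac12$ is, for a large constant $C$,
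\begin{equation}\label{Pr}
\PP_r(y):=\frac1{2\pi i\LL}\oint_{|s|=C}y^{s/\LL}g_r\Big(1+\frac s\LL\Big)\prod_i\zeta\Big(1+\frac{s-z_i}\LL\Big)\,ds .
\end{equation}
Near $s=1$ we have $g_{p,j}(s)\ll(j+1)^kp^{-j\Re s}(1+p^{\Re s-1})$. Hence $y^j\PP_r^{(j)}(y)\ll_jQ^\epsilon/r$ for $1\le r,y\le Q^2$.

We claim that, uniformly for $0\le c\le2$ and $\rho\le2$,
\begin{equation}\label{mass}
\sum_{r\le Q^\rho}\phi(r)\PP_r(Q^c)\overline{\PP_r'(Q^c)}=\big(\fa M(c,\rho)+o(1)\big)\LL^{k^2-1},
\end{equation}
where $M$ is Lipschitz in this range and $M(c,c-1)=B_1(c)$.

For $|s|=|s'|=C$ put $h(r)=\phi(r)g_r(1+s/\LL)\overline{g_r'(1+\overline{s'}/\LL)}$. When $\kappa_p\equiv1$ and $p\,\|\,r$, the local factor of $h$ is
$$
\frac1p\Big(\sum_ip^{(z_i-s)/\LL}-1\Big)\Big(\sum_jp^{(\overline{z_j'}-s')/\LL}-1\Big)+O(p^{-3/2}).
$$
So for some constant $B$, the function $r^{1-B/\LL}|h(r)|$ is bounded by a multiple of a divisor-bounded multiplicative function equal to $(k-1)^2+O(p^{-1/2})$ at the primes. It follows that
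\begin{equation}\label{dyadic}
\sum_{y\le r\le2y}|h(r)|\ll y^{B/\LL}(\log2y)^{(k-1)^2-1}\qquad(y\ge1).
\end{equation}
Comparing Euler products with the corresponding product of zeta functions, we find for large fixed $v$ that
\begin{equation}\label{Rv}
\LL^{-(k-1)^2}\sum_r\frac{h(r)}{r^{v/\LL}}\longrightarrow\fa R(v),\qquad R(v):=\frac{\prod_i(v+s-z_i)\prod_j(v+s'-\overline{z_j'})}{v\prod_{i,j}(v+s+s'-z_i-\overline{z_j'})}.
\end{equation}
To identify the constant as $\fa$, take $z=0$. The function $n\mapsto\kappa_p(n)d_k(p^{v_p(n)})$ on $\mathbb Z_p$ has Fourier coefficient $(1-1/p)^{1-k}g_{p,j}(1)$ at each fraction with exact denominator $p^j$. Parseval's identity therefore gives
$$
\Big(1-\frac1p\Big)^{(k-1)^2}\sum_{j\ge0}\phi(p^j)g_{p,j}(1)^2=\Big(1-\frac1p\Big)^{k^2}\sum_{\nu\ge0}\frac{\kappa_p(p^\nu)^2d_k(p^\nu)^2}{p^\nu},
$$
which is the Euler factor of $\fa$.

The rational function $R(v)/v$ is the Laplace transform of a locally Lipschitz function $m_{s,s'}(\rho)$ that vanishes for $\rho\le0$. By \eqref{dyadic}, the functions $\rho\mapsto\LL^{-(k-1)^2}\sum_{r\le Q^\rho}h(r)$ grow at most exponentially and are locally equicontinuous up to $o(1)$. By \eqref{Rv} and the uniqueness of Laplace transforms, they tend to $\fa\,m_{s,s'}(\rho)$, locally uniformly in $\rho$. Inserting \eqref{Pr} gives \eqref{mass} with
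$$
M(c,\rho)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{e^{c(s+s')}m_{s,s'}(\rho)}{\prod_i(s-z_i)\prod_j(s'-\overline{z_j'})}\,ds\,ds' .
$$
The Laplace transform in $c$ of $e^{c(s+s')}m_{s,s'}(c-1)$ is $e^{s+s'-v}R(v-s-s')/(v-s-s')$. So Lemma \ref{laplace} shows that $M(c,c-1)=B_1(c)$, and the claim follows.

In the same way $\LL^{-k^2}\sum_nf(n)\overline{f'(n)}n^{-1-v/\LL}\to\fa\prod v_{ij}^{-1}$, and hence
\begin{equation}\label{diag}
(a,a')=\Big(\fa\int\omega(c)^2B_0(c)\,dc+o(1)\Big)\LL^{k^2}.
\end{equation}

\medskip
\textbf{Step 2: A decomposition.}
Fix $0<\eta<\delta/4$. We shall let $Q\to\infty$ and then $\eta\to0$. Let $\lambda$ be smooth and decreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$
a_n^0:=W(n)\sum_r\lambda\Big(\frac{rQ^{1+\eta}}n\Big)c_r(n)\PP_r(n),\qquad a_n^\sharp:=W(n)\sum_r\lambda\Big(\frac{rQ^{1-\eta}}n\Big)c_r(n)\PP_r(n).
$$
Then $a=a^0+a^1+a^\flat$, where $a^1=a^\sharp-a^0$ and $a^\flat=a-a^\sharp$.

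Only $r\le2nQ^{\eta-1}$ and $n\le Q^{2-\delta}$ occur. Distinct fractions with such denominators differ by $\gg Q^{\delta/2}/n$. So by Poisson summation the sums $c_r$ are orthogonal here, up to a negligible error, and \eqref{mass} gives, for large $Q$,
\begin{align}
(a^0,a'^0)&=\int|W(y)|^2\sum_r\lambda\Big(\frac{rQ^{1+\eta}}y\Big)^2\phi(r)\PP_r(y)\overline{\PP_r'(y)}\,dy+o(1)\notag\\
&=\Big(\fa\int\omega(c)^2B_1(c)\,dc+O(\eta)\Big)\LL^{k^2}.\label{a0}
\end{align}
The same argument, with the Lipschitz property of $M$, gives
\begin{equation}\label{a1}
(a^1,a^1)\ll\eta\LL^{k^2}.
\end{equation}

\medskip
\textbf{Step 3: The sequence $a^\flat$ is small on the major arcs.}
Take a smooth partition of unity $\sum_N\Upsilon(y/N)=1$ on $y\ge1$, with $N$ running over powers of $2$ and $\Upsilon$ supported in $[\frac12,2]$. A subscript $N$ denotes multiplication of a sequence by $\Upsilon(n/N)$. Put $P=\frac12NQ^{\eta-1}$ and
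$$
\MM_N:=\{\alpha\in\mathbb R/\mathbb Z:\ \|r\alpha\|\le P/N\text{ for some }1\le r\le P\}.
$$
Any $\alpha\in\MM_N$ has the form $b/r+\beta$ with $(b,r)=1$, $r\le P$ and $|\beta|\le P/(rN)$. It lies at distance $\gg Q^{\delta/2}/N$ from every other fraction occurring in $a_N^\sharp$. Hence, up to a negligible error,
$$
\widehat{a_N^\sharp}(\alpha)=\int W(y)\Upsilon(y/N)\PP_r(y)e(\beta y)\,dy .
$$
This is exactly the residue obtained when we write $\widehat{a_N}(\alpha)$ by Mellin inversion and move the contour to $\Re s=\frac12$. On that line, integration by parts lets us truncate at height $T=Q^\epsilon P/r$. So, again up to a negligible error,
$$
\widehat{a_N^\flat}(\alpha)=\frac1{2\pi}\int\frac{W(y)\Upsilon(y/N)}{\sqrt y}\Big(\int_{-T}^TE(\tfrac12+i\tau,b/r)\,y^{i\tau}d\tau\Big)e(\beta y)\,dy .
$$
We apply Plancherel's theorem in $\beta$ and then in $\log y$. With \eqref{lindelof} this gives
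\begin{equation}\label{major}
\int_{\MM_N}|\widehat{a_N^\flat}(\alpha)|^2d\alpha\ll\frac{Q^{3\epsilon}}N\sum_{r\le P}r\cdot\frac Pr\ll Q^{-\delta/3}.
\end{equation}

The Fourier transform of a smooth restriction of $a'^0$ to $[N/4,4N]$ is negligible outside $\MM_N$. So \eqref{major} and Parseval's identity give $(a^\flat,a'^0)=o(1)$, and likewise $(a^0,a'^\flat)=o(1)$. Together with \eqref{diag}, \eqref{a0} and \eqref{a1}, this shows that
\begin{equation}\label{flat}
(a^\flat,a'^\flat)=\big(\fa\,\mathcal I+O(\sqrt\eta)\big)\LL^{k^2}.
\end{equation}

\medskip
\textbf{Step 4: Summing over fractions.}
A reduced fraction $b/l$ with $l\asymp Q$ lies at distance $\gg Q^\eta/N$ from the fractions occurring in $a_N^0$. Thus $\widehat{a^0}(b/l)$ is negligible. By \eqref{a1} and the large sieve, we may therefore replace $a,a'$ by $a^\flat,a'^\flat$ in the lemma, with an error $O(\sqrt\eta\,Q^2\LL^{k^2})$.

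Let $K(h)=\sum_l\theta(l)\Phi(l/Q)c_l(h)$, and let $\Upsilon_0\in C_c^\infty(\mathbb R)$ equal $1$ on $[-2,2]$. Consider a pair of dyadic pieces, with $N'\le N$ by symmetry. It contributes
\begin{equation}\label{pair}
\int_0^1\widehat{a_N^\flat}(\alpha)\,\overline{\widehat{a_{N'}'^\flat}(\alpha)}\,K_N(\alpha)\,d\alpha,\qquad K_N(\alpha):=\sum_h\Upsilon_0\Big(\frac hN\Big)K(h)e(-h\alpha).
\end{equation}
The fractions $b/l$ are $\gg Q^{-2}$ apart, so $K_N(\alpha)\ll\sum_{l,b}N(1+N\|\alpha-b/l\|)^{-2}\ll Q^2$ for all $\alpha$. We claim that
\begin{equation}\label{minor}
K_N(\alpha)=K(0)+O(Q^{2-\eta/3})\qquad\text{for }\alpha\notin\MM_N .
\end{equation}
Indeed,
$$
K_N(\alpha)-K(0)=\sum_j\mu(j)\sum_mm\,\theta(jm)\Phi\Big(\frac{jm}Q\Big)\sum_{r\ne0}\Upsilon_0\Big(\frac{mr}N\Big)e(-mr\alpha).
$$
Let $D$ be a period of $\theta$. If $j\le Q^{\eta/2}$ then $D|r|\le P$, and so $\|Dr\alpha\|>P/N\gg Q^{\eta/2}j/Q$. The sum over $m$ is then negligible, by Poisson summation. For $j>Q^{\eta/2}$ we sum over $r$ first, and obtain
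$$
\ll Q\sum_{m\ll Q^{1-\eta/2}}\min\Big(\frac Nm,\frac1{\|m\alpha\|}\Big)\ll Q\Big(Q^{1-\eta/2}+\frac NP\Big)\LL .
$$
The last bound is trivial if $P<1$. Otherwise Dirichlet's theorem gives $|\alpha-b/r|\le r^{-2}$ with $(b,r)=1$ and $P<r\le N/P$. We then use the standard bound $O((N/r+M+r)\log(2MNr))$ for the sum over $m\le M$ \cite[Lemma 2.2]{Va}. This proves \eqref{minor}.

By \eqref{major} and \eqref{minor}, the integral in \eqref{pair} equals $K(0)(a_N^\flat,a_{N'}'^\flat)+O(Q^{2-\eta/4})$. Summing over $N$ and $N'$ and using \eqref{flat} proves the lemma. \qed

\subsection{Proof of Proposition \ref{gram}}
For all $m$ and $n$ we have
\begin{equation}\label{orth}
\sums_{\chi\Mod q}\chi(m)\overline{\chi(n)}=\sum_{\substack{d_1l=q,\ (d_1,l)=1\\ d_2^2\mid l}}\mu(d_1d_2)\frac{\phi(l)}q\,\kappa_{d_1,d_2}(m)\kappa_{d_1,d_2}(n)\,c_l(m-n),
\end{equation}
where $\kappa_{d_1,d_2}(n)=c_{d_1}(n)\mathbf 1_{d_2\mid n}$. Both sides are multiplicative in $q$. For $q=p$ the right side is $(1-\frac1p)c_p(m-n)-\frac1pc_p(m)c_p(n)$. For $q=p^j$ with $j\ge2$ it is $(1-\frac1p)c_{p^j}(m-n)(1-\mathbf 1_{p\mid m}\mathbf 1_{p\mid n})$. Each of these vanishes when $p\mid mn$, and otherwise agrees with the usual orthogonality relation.

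Insert \eqref{orth} into $\Av[P_z\overline{P_{z'}}]$, and put $d=d_1d_2$ and $a_n=\chi_0(n)\tau_z(n)W(n)$. To bound the contribution of a pair $(d_1,d_2)$, write $c_{d_1}(n)=\sum_{g\mid(d_1,n)}\mu(d_1/g)g$ and $n=gd_2m$. The resulting sums over $m$ are evaluated at reduced fractions with denominator $l/d_2\ll Q/d$, and each fraction occurs $d_2$ times. Also $\sum_m|a_{gd_2m}|^2\ll d^\epsilon\LL^{k^2}/(gd_2)$. By the large sieve, the contribution is
$$
\ll\frac{d^{2\epsilon}}{d_1}\sum_{g\mid d_1}g^2d_2\Big(\frac{Q^2}{d^2}+\frac{Q^{2-\delta}}{gd_2}\Big)\frac{\LL^{k^2}}{gd_2}\ll d^{3\epsilon}\Big(\frac{Q^2}{d^2}+\frac{Q^{2-\delta}}d\Big)\LL^{k^2}.
$$
So for a large fixed $Y$, the terms with $d>Y$ give $O(Y^{-1/2}Q^2\LL^{k^2})$.

For each remaining pair write $\phi(l)/l=\sum_{h\mid l}\mu(h)/h$. The fractions $b/l$ with $h\mid l$ are $\gg h/Q^2$ apart. So by the large sieve the terms with $h>Y'$ give $O_d(Q^2\LL^{k^2}/Y')$ for fixed $Y'$. What is left is a periodic weight in $l$, and Lemma \ref{additive} applies with $\kappa=\chi_0\kappa_{d_1,d_2}$.

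Since $\fa(\chi_0\kappa_{d_1,d_2}^2)\ll d^\epsilon d_1/d_2$, both truncations may be removed from the main terms at the same cost. By \eqref{orth} with $m=n$, the main terms belonging to a given $q$ add up to $\mathcal I\,\LL^{k^2}\theta(q)\Phi(q/Q)\phi^*(q)a_k(q_0q)$. Letting $Y'\to\infty$ and then $Y\to\infty$ completes the proof. \qed

\section{Exchanging variables}\label{sec:exchange}

Theorem \ref{thm_asy} is the case $q_0=1$, $\theta\equiv1$ of the next result. Let $\Omega'$ be the union of the sets $\Omega_{I,J}$ with $1\le|I|\le k-1$.

\begin{proposition}\label{exchange}
Assume GLH and let $U\in C_c^\infty(\Omega)$. For fixed $t$,
\begin{equation}\label{ex1}
\Av[D_U(\cdot\,;t,t)]=\GG(U)\,\NN\LL^{k^2}+o(Q^2\LL^{k^2}).
\end{equation}
There is also a constant $B$ such that, for all real $t$ and $t'$,
\begin{equation}\label{ex2}
\Av[D_U(\cdot\,;t,t')]\ll Q^2\LL^{k^2}(1+|t|+|t'|)^B .
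\end{equation}
If $U$ is supported in $\Omega'$, then \eqref{ex2} holds with an additional factor $(1+\LL|t-t'|)^{-2}$.
\end{proposition}

\begin{proof}
By a partition of unity we may assume that $U$ is supported in one set $\Omega_{I,J}$. Choose $\delta>0$ so that both sums in \eqref{Omega} are at most $2-(k+3)\delta$ on the support. Let $\omega$ be smooth, equal to $1$ on $(-\infty,2-2\delta]$ and to $0$ on $[2-\delta,\infty)$. Since trivially $D_U\ll Q^{O(1)}$, we may assume that $|t|,|t'|\le Q^\delta$.

\medskip
\textbf{Step 1: The functional equation.}
Each character $\chi$ in the average $\Av$ satisfies
$$
L(s,\chi)=\mathcal X_\chi(s)L(1-s,\overline\chi).
$$
Here $\mathcal X_\chi$ is the usual factor for the primitive character $\chi^*$ inducing $\chi$, multiplied by $\prod_{p\mid q_0}(1-\chi^*(p)p^{-s})/(1-\overline{\chi^*}(p)p^{s-1})$. It is holomorphic for $\Re s<1$ and has modulus one on the critical line. For fixed $\sigma\ge0$, $t$ and $\xi$, Stirling's formula gives, uniformly in $\chi$,
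\begin{equation}\label{stirling}
\mathcal X_\chi(\tfrac12-\sigma+i\tau)\ll\big(Q(1+|\tau|)\big)^\sigma,\qquad\frac{\mathcal X_\chi(\frac12+it-i\xi/\LL)}{\mathcal X_\chi(\frac12+it)}=e^{i\xi}+O\Big(\frac1\LL\Big).
\end{equation}

Put $t_i=t-\xi_i/\LL$ and $t_j'=t'-\xi_j'/\LL$. The function $\widehat U$ is entire and decays rapidly in horizontal strips. We use \eqref{fourier} on contours where the Dirichlet series converge, and then move back to real $\xi,\xi'$. Since $L(s,\chi)$ is entire, this gives
$$
D_U(\chi;t,t')=\iint\widehat U(\xi,\xi')\prod_iL(\tfrac12+it_i,\chi)\prod_jL(\tfrac12-it_j',\overline\chi)\,d\xi\,d\xi' .
$$
Apply the functional equation to the factors with $i\in I$ and $j\in J$. The product of $L$-functions becomes $RZ\overline{Z'}$, where
\begin{align*}
R&=\prod_{i\in I}\mathcal X_\chi(\tfrac12+it_i)\prod_{j\in J}\mathcal X_{\overline\chi}(\tfrac12-it_j'),\\
Z&=\prod_{i\notin I}L(\tfrac12+it_i,\chi)\prod_{j\in J}L(\tfrac12+it_j',\chi),\\
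Z'&=\prod_{j\notin J}L(\tfrac12+it_j',\chi)\prod_{i\in I}L(\tfrac12+it_i,\chi).
\end{align*}

Now add $i\sigma\LL$ to the variables $\xi_i$ with $i\notin I$ and $\xi_j'$ with $j\in J$, where $\sigma$ is large. This leaves $Z'$ unchanged, and moves $Z$ to the line of real part $\frac12+\sigma$, where we expand it as a Dirichlet series. By the support of $U$ and \eqref{stirling}, on the new contour $\widehat UR$ is at most
$$
Q^{\sigma(2-(k+3)\delta)+k\delta\sigma+1}=Q^{\sigma(2-3\delta)+1}
$$
times a rapidly decreasing function. So the terms of $Z$ with $n>Q^{2-2\delta}$ contribute $O(Q^{-\delta\sigma+O(1)})$. We may therefore insert the factor $\omega(\log n/\LL)$, which replaces $Z$ by a Dirichlet polynomial $P$, and move the contour back. The second condition in \eqref{Omega} lets us replace $Z'$ by a polynomial $P'$ in the same way. Thus
\begin{equation}\label{exchanged}
D_U(\chi;t,t')=\iint\widehat U(\xi,\xi')\,R\,P\,\overline{P'}\,d\xi\,d\xi'+O(Q^{-10}),\qquad|R|=1 .
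\end{equation}

\medskip
\textbf{Step 2: The upper bounds.}
Let $\tau_1,\dots,\tau_k$ be the ordinates occurring in $Z$. The multiplicative large sieve gives
$$
\Av[|P|^2]\ll Q^2\exp\Big(\sum_{p\le Q^2}\frac1p\Big|\sum_ap^{i\tau_a}\Big|^2\Big)\ll Q^2\prod_{a,b}\Big|\zeta\Big(1+\frac1\LL+i(\tau_a-\tau_b)\Big)\Big|,
$$
and similarly for $P'$. Each factor is $O(\LL)$, so \eqref{ex2} follows from \eqref{exchanged} and Cauchy's inequality.

If $1\le|I|\le k-1$, then each of $Z$ and $Z'$ involves both some $t_i$ and some $t_j'$. So in each product two factors have $\tau_a-\tau_b=\pm(t_i-t_j')$. For these we use
$$
\zeta(1+1/\LL+i\tau)\ll\LL\,(1+|\tau|)^2/(1+\LL|\tau|).
$$
Since $\LL(t_i-t_j')=\LL(t-t')-\xi_i+\xi_j'$ and $\widehat U$ decays rapidly, we gain the factor $(1+\LL|t-t'|)^{-2}$.

\medskip
\textbf{Step 3: The asymptotic.}
Let $t=t'$ be fixed, and put $z=i\xi$ and $z'=i\xi'$. In the notation of Lemma \ref{symmetry} we have $P=P_{\tilde z}$ and $P'=P_{\tilde z'}$. As $|I|=|J|$, the factors $\mathcal X_\chi(\frac12+it)$ cancel, and \eqref{stirling} gives
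$$
R\longrightarrow R_0:=\exp\Big(\sum_{i\in I}z_i-\sum_{j\in J}z_j'\Big)
$$
uniformly in $\chi$. Apply Proposition \ref{gram} for each $(\xi,\xi')$. Step 2 justifies dominated convergence, so \eqref{ex1} holds with $\GG(U)$ replaced by
$$
\frac1{k!}\int_{[0,1]^k}\omega(\Sigma w)^2\iint\widehat U(\xi,\xi')\,R_0\,\Sc_{\tilde z}(w)\overline{\Sc_{\tilde z'}(w)}\,d\xi\,d\xi'\,dw .
$$
By \eqref{HCIZ}, the inner double integral is $\Sc_0(w)^2\iint\widetilde U\,d\nu_w\,d\nu_w$. Here $\widetilde U$ is $U$ written as a function of the two vectors $((x_i)_{i\notin I},(1-x_j')_{j\in J})$ and $((x_j')_{j\notin J},(1-x_i)_{i\in I})$. This vanishes unless $\Sigma w\le2-2\delta$, so the factor $\omega^2$ may be dropped. By Lemma \ref{symmetry}, what remains is $\GG(U)$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

\subsection{A choice of exchange}
The set $\WW$ enters through the following observation, in which $x$ is arbitrary apart from its sum.

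\begin{lemma}\label{choice}
If $x'\in\WW$ and $\Sigma x=\Sigma x'=c$, then $(x,x')\in\Omega$. If also $2\le c\le k-2$, then $(x,x')\in\Omega'$.
\end{lemma}

\begin{proof}
Put $y_j=x_j'-1+c/k$ and $J=\{j:y_j>0\}$. Since $\Sigma y=2c-k$ and $\sum_j|y_j|>k-4$, we have $\sum_{j\in J}y_j>c-2$. Let $I$ index the $|J|$ largest coordinates of $x$, so that $\sum_{i\in I}x_i\ge|J|c/k$. Both sums in \eqref{Omega} are equal to
$$
c-\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j')\le c-\sum_{j\in J}y_j<2 .
$$
The left side is $c$ if $|J|=0$ and $k-c$ if $|J|=k$. Neither is possible when $2\le c\le k-2$.
\end{proof}

In the rest of this section $\Xi\in C_c^\infty(\WW)$ is symmetric, with $0\le\Xi\le1$, and $\varrho\in C_c^\infty(\mathbb R)$ is real and equals $1$ near $0$. The function $\Xi_0\in C_c^\infty(\mathbb R^k)$ is real and equals $1$ on a cube about the origin, taken large in terms of $k$ and $\Xi$.

\subsection{The variance}
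For real $u\in C_c^\infty(\mathbb R^k)$ put
$$
F_u(\chi):=\frac1{\sqrt X}\sum_{n_1,\dots,n_k}\chi(n_1\cdots n_k)\Psi\Big(\frac{n_1\cdots n_k}X\Big)u\Big(\frac{\log n_1}\LL,\dots,\frac{\log n_k}\LL\Big).
$$
For a small fixed $\epsilon>0$ let
$$
u_0(x)=\Xi_0(x)\,\varrho\Big(\frac{\Sigma x-c}\epsilon\Big),\qquad\psi(w)=\Sc_0(w)\,\Xi(w)\,\varrho\Big(\frac{\Sigma w-c}\epsilon\Big),
$$
and let $u$ be obtained from $\psi$ as in Lemma \ref{JT}. For large $Q$,
$$
F_{u_0}(\chi)=X^{-1/2}\sum_nd_k(n)\chi(n)\Psi(n/X)
$$
is the divisor sum. Our test polynomial is $F_u$.

Let $u_1$ be $u_0$ or $u$, and put $U(x,x')=u_1(x)u(x')$. By Lemma \ref{choice} and compactness, $U$ is supported in $\Omega'$ once $\epsilon$ is small. With $\widetilde\Psi$ the Mellin transform of $\Psi$,
$$
F_{u_1}\overline{F_u}=\frac1{4\pi^2\LL}\iint\widetilde\Psi(\tfrac12+it)\overline{\widetilde\Psi(\tfrac12+it+\tfrac{iv}\LL)}\,X^{-iv/\LL}\,D_U\Big(\chi;t,t+\frac v\LL\Big)\,dt\,dv .
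$$
Here $D_U(\chi;t,t+v/\LL)=D_{U_v}(\chi;t,t)$, where $U_v=Ue^{iv\Sigma x'}$. We average and apply \eqref{ex1} for each $(t,v)$. The last assertion of Proposition \ref{exchange} and the decay of $\widetilde\Psi$ justify dominated convergence. As $\frac1{2\pi}\int|\widetilde\Psi(\frac12+it)|^2dt=\int\Psi^2=1$, we obtain
$$
\Av[F_{u_1}\overline{F_u}]=\NN\LL^{k^2-1}\cdot\frac1{2\pi}\int e^{-icv}\GG(U_v)\,dv+o(Q^2\LL^{k^2-1}).
$$

By Lemma \ref{JT}, $\GG(U_v)=\frac1{k!}\int_{[0,1]^k}\psi_1\psi\,e^{iv\Sigma w}dw$, where $\psi_1(w)=\Sc_0(w)\int u_1\,d\nu_w$. This is $O((1+|v|)^{-k})$, and Fourier inversion restricts the integral to $\Sigma w=c$. On that slice $\psi=\Sc_0\Xi$, and $\psi_1$ is $\Sc_0$ or $\Sc_0\Xi$ according as $u_1$ is $u_0$ or $u$. From $|F_{u_0}|^2\ge2\Re F_{u_0}\overline{F_u}-|F_u|^2$ we get
$$
\Av[|F_{u_0}|^2]\ge\NN\LL^{k^2-1}\cdot\frac1{k!}\int_{[0,1]^k}\delta(\Sigma w-c)\,\Sc_0^2\,(2\Xi-\Xi^2)\,dw+o(Q^2\LL^{k^2-1}).
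$$
Letting $\Xi$ increase to the indicator function of $\WW$ gives
\begin{equation}\label{one_q0}
\Av[|F_{u_0}|^2]\ge\gamma_k^*(c)\,\NN\LL^{k^2-1}+o(Q^2\LL^{k^2-1}).
\end{equation}

By orthogonality,
$$
\Delta_k(Q;X)=X\sum_n\frac{\Phi(n/Q)}{\phi(n)}\sum_{\substack{\chi\Mod n\\ \chi\text{ non-principal}}}|F_{u_0}(\chi)|^2 .
$$
Write $n=q_0q$, where $q$ is the conductor of $\chi$. For a large fixed $Y$ we keep only $q_0\le Y$, and we use
$$
\frac1{\phi(n)}\ge\frac{\theta(q)}n,\qquad\theta(q):=\prod_{p\mid q_0q,\ p\le Y}\Big(1-\frac1p\Big)^{-1}.
$$
For each $q_0$ apply \eqref{one_q0}, with $\Phi(q_0y)/(q_0y)$ in place of $\Phi(y)$. This gives \eqref{var_bound} with the sum over moduli replaced by
$$
\sum_n\Phi\Big(\frac nQ\Big)a_k(n)\prod_{p\mid n,\ p>Y}\Big(1-\frac1p\Big)\sum_{q_0\mid n,\ q_0\le Y}\frac{\phi^*(n/q_0)}{\phi(n)} .
$$
We have $a_k(n)\ll1$, $\sum_{q_0\mid n}\phi^*(n/q_0)=\phi(n)$ and $\phi^*(n/q_0)\le\phi(n)/\phi(q_0)$. So this differs by $O(Q/Y)$ from $\sum_n\Phi(n/Q)a_k(n)$, which is $\asymp Q$. Letting $Y\to\infty$ proves \eqref{var_bound}.

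\subsection{The moments}
It suffices to treat $H=|h|^2$, where $h$ has a smooth compactly supported Fourier transform. Indeed, for general $H$ and $\epsilon>0$ we can choose a real $h_0\in C_c^\infty$ with $h_0^2\le(1-\epsilon)H$ and $\int h_0^2\ge1-2\epsilon$. If $h$ is close enough to $h_0$ in the Schwartz topology, then $|h|^2\le H$.

Now let $u$ be obtained from $\psi=\Sc_0\Xi$ as in Lemma \ref{JT}, and put
$$
T(\chi,t):=\sum_{n_1,\dots,n_k}\frac{\chi(n_1\cdots n_k)}{(n_1\cdots n_k)^{1/2+it}}\,u\Big(\frac{\log n_1}\LL,\dots,\frac{\log n_k}\LL\Big).
$$
The weight $H$ extends to an entire function that decays rapidly in horizontal strips. So in $\int L(\frac12+it,\chi)^k\,\overline{T(\chi,t)}\,H(t)\,dt$ we may shift the contour and expand $L^k$ as a Dirichlet series. The integral $\int(n/m)^{it}H(t)\,dt$ vanishes unless $m\asymp n$. Hence, for large $Q$,
$$
\int L(\tfrac12+it,\chi)^k\,\overline{T(\chi,t)}\,H(t)\,dt=\int D_U(\chi;t,t)H(t)\,dt,
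$$
where
$$
U(x,x')=\Xi_0(x)\,u(x')\,\varrho\Big(\frac{\Sigma x-\Sigma x'}\epsilon\Big).
$$
The same formula holds for $\int|T|^2H\,dt$, with $u(x)$ in place of $\Xi_0(x)$.

For small $\epsilon$, Lemma \ref{choice} shows that both choices of $U$ are supported in $\Omega$. By Lemma \ref{JT}, the two values of $\GG(U)$ are $\frac1{k!}\int_{[0,1]^k}\Sc_0^2\,\Xi$ and $\frac1{k!}\int_{[0,1]^k}\Sc_0^2\,\Xi^2$. We now average the inequality $|L|^{2k}\ge2\Re L^k\overline T-|T|^2$, using \eqref{ex1} and \eqref{ex2} with $q_0=1$ and $\theta\equiv1$. Letting $\Xi$ increase to the indicator function of $\WW$ proves \eqref{mom_bound}.

\section{A comparison of $\gamma_k^*$ with $\gamma_k$}\label{sec:compare}

\subsection{The case $k=5$}
The next proposition gives the numerical assertions of Theorems \ref{thm_var} and \ref{thm_mom}.

\begin{proposition}
We have $g_5-g_5^*\le57216$, and $\gamma_5^*(c)\ge0.998\,\gamma_5(c)$ for $2\le c\le3$.
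\end{proposition}

\begin{proof}
Put $y_i=w_i-1+\Sigma w/5$. Then $dy=2\,dw$, $\Delta(y)=\Delta(w)$ and $\Sigma y=2\Sigma w-5$. The complement of $\WW$ becomes the ball $\mathcal B=\{y:\sum|y_i|\le1\}$.

If $F$ is homogeneous of degree $n$, then $\int_{\mathcal B}F=\frac1{(n+5)!}\int_{\mathbb R^5}Fe^{-\sum|y_i|}\,dy$. The polynomials $\Delta(y)$ and $(\Sigma y)\Delta(y)$ are the alternants with exponents $\{0,1,2,3,4\}$ and $\{0,1,2,3,5\}$. Also $\int y^ne^{-|y|}dy$ is $2\cdot n!$ for even $n$ and $0$ for odd $n$. So Andr\'eief's identity gives
\begin{align*}
\int_{\mathcal B}\Delta(y)^2dy&=\frac{5!\,2^5}{25!}\begin{vmatrix}0!&2!&4!\\2!&4!&6!\\4!&6!&8!\end{vmatrix}\begin{vmatrix}2!&4!\\4!&6!\end{vmatrix}=\frac{5!\,2^5}{25!}\cdot343296\cdot864,\\
\int_{\mathcal B}(\Sigma y)^2\Delta(y)^2dy&=\frac{5!\,2^5}{27!}\begin{vmatrix}0!&2!\\2!&4!\end{vmatrix}\begin{vmatrix}2!&4!&6!\\4!&6!&8!\\6!&8!&10!\end{vmatrix}=\frac{5!\,2^5}{27!}\cdot20\cdot904089600 .
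\end{align*}
As $G(6)=288$, the first of these says that
$$
\frac1{5!\,G(6)^2}\int_{\mathcal B}\Delta(y)^2dy=\frac{114432}{25!}.
$$
Dropping the condition $w\in[0,1]^5$, we conclude that $g_5-g_5^*\le\frac12\cdot114432=57216$.

Next let $p$ be the density of $\Sigma y$ under the probability measure proportional to $\Delta(y)^2$ on $\mathcal B$. The same change of variables gives
$$
\gamma_5(c)-\gamma_5^*(c)\le\frac{114432}{25!}\,p(2c-5).
$$
The function $\Delta^2$ is log-concave on the convex set $\mathcal B\cap\{y_1<\dots<y_5\}$. So $p$ is log-concave by Pr\'ekopa's theorem, and it is clearly even. Its variance is
$$
\sigma^2=\frac{20\cdot904089600}{26\cdot27\cdot343296\cdot864}>0.0868 .
$$
An even log-concave density is at most $1/(\sqrt2\,\sigma)$, by Hensley's inequality \cite{He}. Hence $p\le2.41$, and
\begin{equation}\label{deficit}
\gamma_5(c)-\gamma_5^*(c)\le11100/24! .
\end{equation}

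In the same way $\gamma_5$ is log-concave and symmetric about $5/2$, so $\gamma_5(c)\ge\gamma_5(2)$ on $[2,3]$. For $c\le2$ we have $\gamma_5=B_0-B_1$ with $z=z'=0$, and $B_0(c)=c^{24}/24!$. The Laplace transform of $B_1$ is $v^{-25}$ times the expected number of points beyond $v$ in the Laguerre ensemble of size $5$. With $L_j$ the Laguerre polynomials, this number is
$$
\int_v^\infty e^{-x}\sum_{j=0}^4L_j(x)^2\,dx=e^{-v}\sum_{m=0}^8b_m\frac{v^m}{m!},
$$
where $(b_0,\dots,b_8)=(5,0,20,-60,160,-270,310,-210,70)$. So for $1\le c\le2$,
\begin{equation}\label{gamma5}
24!\,\gamma_5(c)=c^{24}-\sum_{m=0}^8b_m\binom{24}m(c-1)^{24-m}.
\end{equation}
In particular $24!\,\gamma_5(2)=16777216-10634055=6143161$. Since $11100/6143161<0.002$, the second claim follows from \eqref{deficit}.
\end{proof}

Formula \eqref{gamma5} also gives $25!\int_0^2\gamma_5=16343277$. Twice this number is $4.66\%$ of $g_5$, which is the share of the outer ranges quoted in the introduction.

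\subsection{The cases $k=6$ and $k=7$}
The map $w\mapsto(1-w_1,\dots,1-w_k)$ preserves $\WW$, so we may assume that $2\le c\le k/2$. Since $\WW$ is open, $\gamma_k^*(c)>0$ as soon as $\WW$ contains one point of $[0,1]^k$ with $\Sigma w=c$. As in the proof of Lemma \ref{choice}, such a point lies in $\WW$ if
$$
\sum_{j\in J}\Big(w_j-1+\frac ck\Big)>c-2
$$
for some set $J$.

For $2\le c\le3$ take $w=(1,1,c-2,0,\dots,0)$. Then $J=\{1,2\}$ works if $c<2k/(k-2)$, and $J=\{1,2,3\}$ works if $c>k/3$. For $k=6$ and $k=7$ these cover all of $[2,3]$. For $k=7$ and $3\le c<7/2$, take $w=(1,1,1,c-3,0,0,0)$ and $J=\{1,2,3\}$. This completes the proof of Theorem \ref{thm_var}.

\end{document}
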